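# A short direct proof of global well-posedness for the defocusing quintic NLS on $\mathbb T^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Ionescu–Pausader theorem that the defocusing energy-critical NLS is globally well-posed in $H^1(\mathbb T^3)$. Like the earlier proofs, it takes as given the periodic local theory and the corresponding theorem on $\mathbb R^3$. It uses no profile decomposition, weak limits, induction on energy, critical stability theory or scattering. Instead, we bound the frequency at which the solution concentrates, pointwise in time, by a maximal function of the free evolution of the data. This also gives an explicit bound on the solution in terms of the Euclidean bound.

## 1. Introduction

On $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ consider
$$(i\partial_t+\Delta)u=F(u),\qquad F(u)=|u|^4u, \tag{1.1}$$
with mass $\mathsf M(u)=\int|u|^2$ and energy $\mathsf E(u)=\int\frac12|\nabla u|^2+\frac16|u|^6$. The Herr–Tataru–Tzvetkov space $X^1$ is recalled in §2.

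**Theorem 1** (Ionescu–Pausader [IP]). *For every $\phi\in H^1(\mathbb T^3)$ there is a unique global solution $u\in X^1(\mathbb R)$ of (1.1) with $u(0)=\phi$. The map $\phi\mapsto u$ is continuous from $H^1(\mathbb T^3)$ to $X^1([-T,T])$ for every $T<\infty$. Mass and energy are conserved.*

### Previous work

Bourgain [B1] proved scale-invariant Strichartz estimates on $\mathbb T^3$. Herr, Tataru and Tzvetkov [HTT] proved local and small-data global well-posedness, and Killip and Vişan [KV2] simplified that theory. The large-data theorem on $\mathbb R^3$ is due to Colliander, Keel, Staffilani, Takaoka and Tao [CKSTT]. I know of two routes from these results to Theorem 1.

The first is that of [IP], extended to rectangular tori by Strunk [S]. It combines critical stability theory, an extinction lemma, linear and nonlinear profile decompositions, estimates for the interactions of profiles and remainders, and induction on energy. The recent focusing version by Chen and Wang [CW] removes the induction but keeps the other ingredients.

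The second is due to Kwak [K] and covers all dimensions $d\ge3$. It avoids perturbation theory. It uses weak limits of rescaled solutions, their scattering behaviour, a nonlinear inverse theorem, and a contradiction obtained from a triple weak limit.

Both are compactness arguments and give no explicit bound.

### What is new

We prove the following a priori estimate directly. Put
$$\Lambda=\Lambda(A)=1+\sup\Big\{\|v\|_{L^{10}(\mathbb R\times\mathbb R^3)}^{10}:\ v\text{ solves (1.1) on }\mathbb R^3,\ \mathsf E(v)\le A^7\Big\}.$$
This is finite by [CKSTT].

**Theorem 2.** *There is an absolute constant $A_0$ with the following property. Let $A\ge A_0$, and define $K=K(A)$ and $\tau=\tau(A)$ by (3.1) below. If $u$ solves (1.1) on $[0,T]\times\mathbb T^3$ with $T\le\tau$ and $\sup_t\|u(t)\|_{H^1}\le A$, then $\|u\|_{X^1([0,T])}\le K$.*

Theorem 1 follows, together with the bound
$$\|u\|_{X^1(\mathbb R)}\le\exp\exp\big(A^{901}\Lambda(A)\big),\qquad A=\max\big(A_0,\sqrt{\mathsf M(\phi)+2\mathsf E(\phi)}\big). \tag{1.2}$$
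To my knowledge, both the proof and (1.2) are new. The exponents are not optimized. We use no result of [IP], and everything quoted in §2 predates that paper.

The argument runs as follows. Call $(t,N)$ a *bubble* if $\|P_Nu(t)\|_\infty\ge\eta N^{1/2}$, and let $\lambda(t)$ be the largest such $N$.

1. The integral $\int\lambda^2dt$ controls the $X^1$ norm (§4).
2. By Duhamel's formula, a bubble either is visible in the free evolution or has a *parent*: a slightly earlier bubble of comparable frequency (§5, §7).
3. A long chain of parents would force a Euclidean solution to have too large an $L^{10}$ norm. This requires only an $L^2$ comparison (§6, §7).
4. So every high-frequency bubble lies near a bubble of the free evolution, and the linear Strichartz estimate bounds $\int\lambda^2dt$ (§7).

### Sources of ideas

Bubbles go back to Bourgain [B2]. Tracing them backward in time is modelled on Tao's work on Navier–Stokes [T], and $\lambda(t)$ resembles the dissipation wavenumber of Cheskidov and Shvydkoy [CS]. Duhamel recursions for Littlewood–Paley amplitudes appear in [KV1]. The decomposition into cubes in §4 comes from [B1, HTT]. That waves cannot refocus in a short time is the insight behind the extinction lemma of [IP]. That concentration is fed by an incoming linear wave is central to both [IP] and [K].

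## 2. Notation and quoted results

Implicit constants and constants named $C$ are absolute. The letters $L,M,N$ denote elements of $\{1,2,4,\dots\}$. For $x>0$ put $[x]=\min(x,1/x)$.

Fix an even $\psi\in C_c^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Let $P_{\le N}$ have symbol $\prod_j\psi(\xi_j/N)$. Put $P_{\le1/2}=0$ and $P_N=P_{\le N}-P_{\le N/2}$, and write $f_N=P_Nf$, $f_{\le N}=P_{\le N}f$. For a cube $\Gamma\subset\mathbb Z^3$, let $P_\Gamma$ be the sharp Fourier projection.

The spaces of [HTT] have norms
$$\|f\|_{X^s}^2=\sum_{\xi\in\mathbb Z^3}\langle\xi\rangle^{2s}\big\|e^{it|\xi|^2}\hat f(t,\xi)\big\|_{U^2_t}^2,\qquad \|f\|_{Y^s}^2=\sum_{\xi\in\mathbb Z^3}\langle\xi\rangle^{2s}\big\|e^{it|\xi|^2}\hat f(t,\xi)\big\|_{V^2_t}^2 .$$
On intervals of length at most $1$ we use the restriction norms. On longer intervals we take the supremum over subintervals of length at most $1$, as in [IP]. A *solution* on $I$ is a function in $C(I;H^1)$ that satisfies Duhamel's formula and lies in $X^1$ on compact subintervals. In (A) and (B), $I=[t_0,t_1]$ has length at most $1$.

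**(A) Function spaces** [HTT, §2]. We have $X^s\hookrightarrow Y^s\hookrightarrow L^\infty_tH^s$, and the $Y^s$ norm controls the $2$-variation of $e^{-it\Delta}f(t)$ in $H^s$. For continuous functions, and up to absolute constants, the $X^1$ norm is subadditive over partitions of $I$ and invariant under $f(t)\mapsto\bar f(-t)$. If $(i\partial_t+\Delta)f=G\in L^1_tH^1$, then
$$\|f\|_{X^1(I)}\lesssim\|f(t_0)\|_{H^1}+\sup_{\|g\|_{Y^1(I)}\le1}\Big|\int_I\langle G,g\rangle_{H^1}\,dt\Big| . \tag{2.1}$$
This is [HTT, Propositions 2.10 and 2.11], with test function $(1-\Delta)g$.

**(B) Strichartz estimates** ([B1]; [HTT, Corollary 3.2 with Propositions 2.3 and 2.8]). For each fixed $p>4$ and every cube $\Gamma$ of side $N$,
$$\|P_\Gamma f\|_{L^p(I\times\mathbb T^3)}\lesssim N^{\frac32-\frac5p}\|P_\Gamma f\|_{Y^0(I)} .$$

We record three consequences. Put $c_N=N\|f_N\|_{Y^0(I)}$, so that $\sum c_N^2\lesssim\|f\|_{X^1(I)}^2$. Bernstein's inequality gives
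$$\|f_N\|_{L^p_tL^r_x}\lesssim N^{\frac12-\frac2p-\frac3r}c_N\qquad(4<p\le r\le\infty,\ \text{ or }\ p=\infty,\ r\ge2). \tag{2.2}$$
The case $p=r=10$ and the Littlewood–Paley inequality give
$$\|f\|_{L^{10}(I\times\mathbb T^3)}\lesssim\|f\|_{X^1(I)} . \tag{2.3}$$
Hölder's inequality gives
$$\|P_\Gamma f\|_{L^5_tL^4_x}\le\|P_\Gamma f\|_{L^{9/2}_{t,x}}^{9/10}\|P_\Gamma f\|_{L^\infty_tL^2_x}^{1/10}\lesssim N^{7/20}\|P_\Gamma f\|_{Y^0(I)} . \tag{2.4}$$

**(C) Weyl's inequality** ([B1, Lemma 3.18]; [KV2, Lemma 2.2]). Let $n\ge2$ be dyadic. If $j,q$ are coprime integers with $1\le q<n$ and $|\frac t{2\pi}-\frac jq|\le\frac1{qn}$, then
$$\|e^{it\Delta}P_{\le n}\|_{L^1\to L^\infty}\lesssim\bigg(\frac{n^2}{q\big(1+n^2|\frac t{2\pi}-\frac jq|\big)}\bigg)^{3/2}.$$
By Dirichlet's lemma, such $j,q$ exist for every $t$.

**(D) Local well-posedness** [HTT, Theorem 1.1]. Every $\phi_*\in H^1(\mathbb T^3)$ has an open neighbourhood $\mathcal U$ and a time $\delta>0$ such that each $\phi\in\mathcal U$ launches a solution on $[0,\delta]$. The solution map $\mathcal U\to X^1([0,\delta])$ is continuous. Solutions are unique and conserve mass and energy.

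**(E) Euclidean theory.** Each datum in $\dot H^1(\mathbb R^3)$ launches a unique global solution $v\in C_t\dot H^1\cap L^{10}_{t,x}$ of (1.1). It conserves energy, and its $L^{10}_{t,x}$ norm is bounded uniformly over data of bounded energy [CKSTT]. We also use the classical Strichartz inequality on $[t_0,t_1]\times\mathbb R^3$ [C, §2.3]: if $(i\partial_t+\Delta)w=G_1+G_2$, then
$$\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^{10/3}_{t,x}}\lesssim\|w(t_0)\|_2+\|G_1\|_{L^{10/7}_{t,x}}+\|G_2\|_{L^1_tL^2_x}. \tag{2.5}$$

## 3. Constants and bubbles

We take $A_0$ so large that a factor $A$ dominates each absolute constant below. Define, in this order,
$$\begin{gathered}\eta=A^{-60},\qquad R=\eta^{-4},\qquad m=\lceil\eta^{-15}\Lambda\rceil,\qquad D=R^m,\\ K=D^8,\qquad B=\exp(K^{11}),\qquad \tau=B^{-4}.\end{gathered} \tag{3.1}$$
All of these depend only on $A$. Note that $D\ge\max(\eta^{-100},\Lambda)$.

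Throughout §§3–7, $u$ is a solution on $[0,T]$, with $T\le\tau$ and $\sup_t\|u(t)\|_{H^1}\le A$. Define the amplitudes
$$a_N(t)=N^{-1/2}\|u_N(t)\|_\infty\quad(0\le t\le T),\qquad b_N(t)=N^{-1/2}\|e^{it\Delta}u_N(0)\|_\infty\quad(t\in\mathbb R).$$
Bernstein's inequality gives $a_N(t)\lesssim\|u_N(t)\|_{H^1}\le A$ and, for any $f$ on $\mathbb T^3$,
$$N^{-1/2}\|f_N\|_\infty\lesssim\min\big(N^{-1/5}\|f\|_{10},\ N\|f\|_2\big). \tag{3.2}$$
Since $\|\partial_tu\|_{H^{-1}}\lesssim A^5$, it also shows that $a_N$ is Lipschitz with constant $O(A^5N^2)$. The same holds for $b_N$. Hence
$$a_N\text{ and }b_N\text{ vary by at most }\eta/4\text{ on intervals of length }R^{-1}N^{-2}. \tag{3.3}$$

Call $(t,N)$ a **bubble** if $a_N(t)\ge\eta$. Call a bubble **free** if also $b_N(t)\ge\eta/2$. Let $\lambda(t)$ be the largest $N$ for which $(t,N)$ is a bubble, with $\lambda(t)=0$ if there is none. Since $u\in C([0,T];H^1)$, we have $a_N\to0$ uniformly as $N\to\infty$. So $\lambda$ is bounded and measurable.

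## 4. Bubbles control the solution

**Lemma 3.** $\displaystyle\|u\|_{X^1([0,T])}\lesssim A\Big(1+\eta^{-1}\int_0^T\lambda^2\,dt\Big)$.

*Proof.* For a compact interval $J\subset[0,T]$ put
$$z_N=N^{-1/10}\|u_N\|_{L^5_t(J;L^\infty_x)}=\Big(\int_JN^2a_N^5\,dt\Big)^{1/5},\qquad Z(J)=\sum_Nz_N^3 .$$
Let $c_N=N\|u_N\|_{Y^0(J)}$. By (2.2),
$$z_N\lesssim c_N,\qquad\int_JN^2a_N^{9/2}\,dt\lesssim c_N^{9/2}. \tag{4.1}$$
We first show that
$$\|u\|_{X^1(J)}\lesssim A+A\,Z(J)\,\|u\|_{X^1(J)} . \tag{4.2}$$

Apply (2.1) to $u_{\le L}$, which tends to $u$ in $X^1(J)$ as $L\to\infty$. Since $\nabla F(u)=3|u|^4\nabla u+2|u|^2u^2\nabla\bar u$, it suffices to prove
$$\Big|\int_J\int_{\mathbb T^3}V(u)\,\tilde f\,\bar g\Big|\lesssim A\,Z(J)\,\|f\|_{Y^0(J)}\|g\|_{Y^0(J)} . \tag{4.3}$$
Here $V(u)$ is a quartic monomial in $u,\bar u$, the function $\tilde f$ is $f$ or $\bar f$, and $g$ has bounded spatial frequency support.

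Write $V(u)=\sum_NV_N$ with $V_N=V(u_{\le N})-V(u_{\le N/2})$. The sum converges in $L^2_{t,x}$ by (2.3). From $|V_N|\lesssim|u_N|\big(\sum_{M\le N}|u_M|\big)^3$ and $\|u_N(t)\|_2\lesssim A/N$ we get
$$\|V_N\|_{L^{5/3}_tL^2_x}\lesssim AN^{-1}\Big(\sum_{M\le N}M^{1/10}z_M\Big)^3 .$$

Tile $\mathbb Z^3$ by cubes of side $N$. The frequencies of $V_N$ are $O(N)$, so $P_\Gamma f$ and $P_{\Gamma'}g$ interact through $V_N$ only if $\Gamma'$ lies within $O(N)$ of $\pm\Gamma$. Also $\sum_\Gamma\|P_\Gamma f\|_{Y^0}^2\le\|f\|_{Y^0}^2$. Hölder, (2.4) and Cauchy–Schwarz therefore give
$$\Big|\iint V_N\tilde f\bar g\Big|\lesssim N^{7/10}\|V_N\|_{L^{5/3}_tL^2_x}\|f\|_{Y^0}\|g\|_{Y^0}\lesssim A\Big(\sum_{M\le N}\big(\tfrac MN\big)^{1/10}z_M\Big)^3\|f\|_{Y^0}\|g\|_{Y^0}.$$
Summing in $N$ by Young's inequality proves (4.3), and hence (4.2).

Now suppose that $\int_J\lambda^2\le\eta$. If $Z(J)\le A^{-2}$, then (4.2) gives $\|u\|_{X^1(J)}\lesssim A$, and so $\sum c_N^2\lesssim A^2$. At each time, either $a_N<\eta$ or $N\le\lambda$. Thus (4.1) gives
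$$z_N^5\lesssim\eta^{1/2}\int_JN^2a_N^{9/2}\,dt+A^5\int_J\lambda^2\,dt\lesssim\eta^{1/2}A^5 .$$
It follows that
$$Z(J)\lesssim\sup_Nz_N\sum_Nc_N^2\lesssim\eta^{1/10}A^3=A^{-3},$$
which improves the assumption $Z(J)\le A^{-2}$.

By (4.1) and dominated convergence, $Z([t_0,t])$ is continuous in $t$ and vanishes at $t=t_0$. A continuity argument now shows that $\|u\|_{X^1(J)}\lesssim A$ whenever $\int_J\lambda^2\le\eta$. Finally, partition $[0,T]$ into at most $1+\eta^{-1}\int_0^T\lambda^2$ such intervals. ∎

## 5. An inequality for the amplitudes

The periodic propagator obeys the Euclidean dispersive bound, up to a refocusing term that is large only on a small set of times.

**Lemma 4.** *For each $N$ there is a continuous $h:[0,T]\to[0,\infty)$ such that $|\{h\ge\mu\}|\lesssim T\mu^{-2}$ for all $\mu>0$, and*
$$\|e^{it\Delta}f_N\|_\infty\lesssim\Big(\frac{N^3}{(1+N^2t)^{3/2}}+N^{3/2}h(t)^{3/2}\Big)\|f_N\|_1\qquad(0\le t\le T).$$

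*Proof.* Apply (C) with $n=2N$, noting that $P_{\le n}f_N=f_N$. Since $t\ge0$, we have $j\ge0$. If $j=0$, then $q=1$ and we obtain the first term. If $j\ge1$, then $j/2\le j-1/n\le qt/2\pi$, so $j\le qT$. We may therefore take
$$h(t)=\max_{1\le q<n,\ 1\le j\le qT}\ \frac n{q\big(1+n^2|\frac t{2\pi}-\frac jq|\big)},$$
with $h=0$ if there are no such pairs. If $h(t)\ge\mu$, then some pair satisfies $q\le n/\mu$ and $|\frac t{2\pi}-\frac jq|\le\frac1{qn\mu}$. Hence
$$|\{h\ge\mu\}|\le\sum_{1\le q\le n/\mu}qT\cdot\frac{4\pi}{qn\mu}\le4\pi T\mu^{-2}.\qquad∎$$

The next estimate is the core of the proof. Its integral term is superlinear in the amplitudes, with a coefficient that depends only on $A$. The $X^1$ norm appears only together with a positive power of $T$.

**Lemma 5.** *For all $N$ and all $t\in[0,T]$,*
$$a_N(t)\le b_N(t)+CA^2\int_0^t\sum_M\frac{N^2\,[M/N]^{1/2}}{(1+N^2(t-s))^{3/2}}\,a_M(s)^3\,ds+CA\,T^{3/4}\|u\|_{X^1([0,T])}^4 .$$

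*Proof.* Put $G(s)=\|P_NF(u(s))\|_1$. Duhamel's formula and Lemma 4 give
$$a_N(t)\le b_N(t)+C\int_0^t\frac{N^2\cdot N^{1/2}G(s)}{(1+N^2(t-s))^{3/2}}\,ds+C\int_0^th(t-s)^{3/2}\,NG(s)\,ds. \tag{5.1}$$

*The first integral.* At a fixed time, expand $F(u)$ into products of five Littlewood–Paley pieces, ordered by frequency. Only products whose highest frequency is $\gtrsim N$ survive $P_N$. Estimate the two highest pieces in $L^2$ and the other three in $L^\infty$. Writing $L$ for the second highest frequency and summing over the highest, we get
$$G\lesssim\sum_L\frac{A^2}{L\max(L,N)}\Big(\sum_{M\le L}M^{1/2}a_M\Big)^3 .$$
By Hölder's inequality, $\big(\sum_{M\le L}M^{1/2}a_M\big)^3\lesssim L^{1/2}\sum_{M\le L}Ma_M^3$. Summing over $L\ge M$ yields
$$N^{1/2}G\lesssim A^2\sum_M\frac{(MN)^{1/2}}{\max(M,N)}\,a_M^3=A^2\sum_M[M/N]^{1/2}a_M^3,$$
as required.

*The second integral.* By Bernstein and Hölder,
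$$NG\lesssim\|F(u)\|_1+\|\nabla F(u)\|_1\lesssim A\|u\|_8^4 .$$
For $\mu\in2^{\mathbb Z}$ let $S_\mu=\{s\in[0,t]:\mu\le h(t-s)<2\mu\}$. Then $|S_\mu|\lesssim\sigma_\mu:=T\mu^{-2}$. With $c_M=M\|u_M\|_{Y^0([0,T])}$, estimate (2.2) gives
$$\|u_M\|_{L^8_tL^8_x}\lesssim M^{-1/8}c_M,\qquad\|u_M\|_{L^\infty_tL^8_x}\lesssim M^{1/8}c_M .$$
By Hölder's inequality in time,
$$\|u_M\|_{L^4_t(S_\mu;L^8_x)}\lesssim\min\big(\sigma_\mu^{1/8}M^{-1/8},\ \sigma_\mu^{1/4}M^{1/8}\big)c_M=\sigma_\mu^{3/16}\,[\sigma_\mu M^2]^{1/16}c_M .$$
Since $\mu^{3/2}\sigma_\mu^{3/4}=T^{3/4}$, we conclude that
$$\int_0^th(t-s)^{3/2}\|u(s)\|_8^4\,ds\lesssim T^{3/4}\sum_\mu\Big(\sum_M\big[T(M/\mu)^2\big]^{1/16}c_M\Big)^4\lesssim T^{3/4}\sum_Mc_M^4 .$$
The last step is Young's inequality, because $\sum_{x\in2^{\mathbb Z}}[Tx^2]^{1/16}\lesssim1$ uniformly in $T$. Finally, $\sum c_M^4\lesssim\|u\|_{X^1([0,T])}^4$. ∎

## 6. Comparison with a Euclidean solution

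Regard $u$ as a periodic function on $\mathbb R^3$, and let $Q=[-\pi,\pi)^3$.

**Lemma 6.** *Suppose $\|u\|_{X^1([0,T])}\le K$. For every compact interval $J\subset[0,T]$ there is a function $v$ on $J\times\mathbb R^3$ such that*
$$\|v\|_{L^{10}(J\times\mathbb R^3)}^{10}\le\Lambda,\qquad\sup_{s\in J}\|u(s)-v(s)\|_{L^2(Q)}\le B|J| .$$

*Proof.* Fix $\chi,\tilde\chi\in C_c^\infty(\mathbb R^3)$ with $\chi=1$ on $Q$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Let $s_0=\min J$, and let $v$ be the Euclidean solution with $v(s_0)=\tilde\chi u(s_0)$. Its energy is at most $CA^6\le A^7$. So $\|v\|_{L^{10}_{t,x}}^{10}\le\Lambda$, and $\|\nabla v(s)\|_2+\|v(s)\|_6\lesssim A^3$ for all $s$.

The function $w=\chi(u-v)\in C(J;H^1(\mathbb R^3))$ vanishes at time $s_0$ and satisfies
$$(i\partial_t+\Delta)w=\chi\big(F(u)-F(v)\big)+e,\qquad e=2\nabla\chi\cdot\nabla(u-v)+(\Delta\chi)(u-v).$$
Here $\|e\|_{L^\infty_tL^2_x}\lesssim A^3$. Moreover $|\chi(F(u)-F(v))|\lesssim W^4|w|$, where $W=|\tilde\chi u|+|v|$. By (2.3), $\|W\|_{L^{10}(J\times\mathbb R^3)}^{10}\lesssim K^{10}+\Lambda\lesssim K^{10}$.

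On a subinterval $J'\subset J$ with left endpoint $s'$, estimate (2.5) gives
$$\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^{10/3}_{t,x}}\lesssim\|w(s')\|_2+\|W\|_{L^{10}(J'\times\mathbb R^3)}^4\|w\|_{L^{10/3}_{t,x}}+A^3|J| .$$
Partition $J$ into $O(K^{10})$ subintervals on which the middle term can be absorbed. Iterating over them gives
$$\sup_{s\in J}\|w(s)\|_2\le e^{CK^{10}}A^3|J|\le B|J|.\qquad∎$$

## 7. Proof of Theorem 2

We prove the implication
$$\int_0^T\lambda^2\,dt\le D^7\quad\Longrightarrow\quad\int_0^T\lambda^2\,dt\le\tfrac12D^7. \tag{7.1}$$
Assume the left side. By Lemma 3,
$$\|u\|_{X^1([0,T])}\le CA(1+\eta^{-1}D^7)\le K. \tag{7.2}$$

**Step 1. Every bubble that is not free has a parent.** A *parent* of $(t,N)$ is a bubble $(s,M)$ with
$$R^{-1}\le M/N\le R,\qquad R^{-1}\le N^2(t-s)\le R. \tag{7.3}$$

Suppose that the bubble $(t,N)$ is not free and has no parent. In the variable $\rho=N^2(t-s)$, the weight in Lemma 5 is $[M/N]^{1/2}(1+\rho)^{-3/2}d\rho$. Summed over $M$, it has total mass $O(1)$, and mass $O(R^{-1/2})$ outside the region (7.3). Inside that region $a_M(s)<\eta$, and everywhere $a_M(s)\lesssim A$. Also $AK^4\tau^{3/4}=AK^4B^{-3}\le\eta^2$. Hence Lemma 5 and (7.2) give
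$$\eta/2\le a_N(t)-b_N(t)\lesssim A^2\eta^3+A^5R^{-1/2}+\eta^2\lesssim A^5\eta^2 .$$
This is false, because $A^5\eta=A^{-55}$.

**Step 2. Every high-frequency bubble is near a free one.** Let $(t,N)$ be a bubble with $N\ge B^2$. We claim that there is a free bubble $(s,M)$ with
$$N/D\le M\le DN,\qquad0\le t-s\le D^2N^{-2}. \tag{7.4}$$

Put $(t_0,N_0)=(t,N)$. As long as $k<m$ and $(t_k,N_k)$ is not free, let $(t_{k+1},N_{k+1})$ be a parent of it. Every bubble in this chain satisfies (7.4), because $R^{-k}\le N_k/N\le R^k$ and
$$0\le t-t_k\le\sum_{j<k}R^{2j+1}N^{-2}\le D^2N^{-2}.$$
So the claim holds if the chain stops before $k=m$.

Suppose instead that it reaches $k=m$. Take $v$ from Lemma 6 for the interval $J=[t_m,t_0]$. The intervals
$$J_k=[t_k-R^{-1}N_k^{-2},\,t_k]\subset[t_{k+1},t_k],\qquad0\le k<m,$$
have disjoint interiors, and $a_{N_k}\ge\eta/2$ on $J_k$ by (3.3). Write $u=v+(u-v)$ on $Q$, extend both terms periodically, and apply (3.2). For $s\in J_k$ this gives
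$$\eta/2\le a_{N_k}(s)\lesssim N_k^{-1/5}\|v(s)\|_{L^{10}(\mathbb R^3)}+N_kB|J| .$$
The last term is at most $D^3B/N\le D^3/B\le\eta^2$, so it can be absorbed. Hence $\|v(s)\|_{10}^{10}\gtrsim\eta^{10}N_k^2$ on $J_k$, and
$$\Lambda\ge\sum_{k<m}\int_{J_k}\|v(s)\|_{10}^{10}\,ds\gtrsim m\,\eta^{10}R^{-1}=m\,\eta^{14}\ge\eta^{-1}\Lambda .$$
This contradiction proves the claim.

**Step 3. A pointwise bound for $\lambda$.** Let
$$f(s)=\mathbf 1_{[-1,1]}(s)\,\|e^{is\Delta}u(0)\|_{L^{10}(\mathbb T^3)}^5,$$
and let $f^*$ be its Hardy–Littlewood maximal function. By (2.1) and (2.3), $\|f\|_{L^2(\mathbb R)}^2\lesssim A^{10}$.

Suppose that $N=\lambda(t)\ge B^2$, and let $(s,M)$ be the free bubble from Step 2. By (3.3), $b_M\ge\eta/4$ on the interval
$$[s-R^{-1}M^{-2},\,s]\subset[-1,1]\cap[t-2D^2N^{-2},\,t].$$
By (3.2), $f\gtrsim\eta^5M$ on that interval. Therefore
$$f^*(t)\gtrsim\frac{N^2}{D^2}\cdot\frac{\eta^5M}{RM^2}\ge\eta^9D^{-3}N .$$
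We have shown that
$$\lambda(t)\le\max\big(B^2,\ C\eta^{-9}D^3f^*(t)\big)\qquad(0\le t\le T).$$
The maximal theorem in $L^2$ and the bound $T\le B^{-4}$ now give
$$\int_0^T\lambda^2\,dt\le1+C\eta^{-18}D^6A^{10}\le\tfrac12D^7 .$$
This proves (7.1).

**Conclusion.** The implication (7.1) holds equally with $T$ replaced by any $T'\le T$. The function $T'\mapsto\int_0^{T'}\lambda^2$ is continuous and vanishes at $0$, so it never exceeds $\frac12D^7$. Hence (7.2) holds, which is Theorem 2. ∎

## 8. Proof of Theorem 1 and of (1.2)

By (D), the datum $\phi$ has a unique maximal solution $u$ on some interval $[0,T^*)$, and it conserves mass and energy. Thus $\|u(t)\|_{H^1}\le A$, with $A$ as in (1.2).

Suppose that $T^*<\infty$, and put $t_0=\max(0,T^*-\tau)$. Theorem 2 gives $\|u\|_{X^1([t_0,T])}\le K$ for all $T\in(t_0,T^*)$. By (A), $e^{-it\Delta}u(t)$ has finite $2$-variation in $H^1$ on $[t_0,T^*)$. So $u(t)$ converges in $H^1$ to some $\phi_*$ as $t\uparrow T^*$. Applying (D) near $\phi_*$, with datum $u(t)$ for $t$ close to $T^*$, extends $u$ beyond $T^*$. Hence $T^*=\infty$. Negative times follow from the symmetry $u(t)\mapsto\bar u(-t)$.

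Every interval of length at most $1$ splits into at most $2/\tau$ intervals of length at most $\tau$. By Theorem 2 and (A),
$$\|u\|_{X^1(\mathbb R)}\le CK/\tau\le\exp(K^{12})=\exp\exp(96\,m\log R)\le\exp\exp(A^{901}\Lambda),$$
since $m\le2A^{900}\Lambda$ and $\log R=240\log A$. This proves (1.2), and in particular $u\in X^1(\mathbb R)$.

For continuity, fix $T$ and cover the compact set $u([0,T])\subset H^1$ by finitely many neighbourhoods from (D). Let $\delta$ be the least of their existence times, and split $[0,T]$ into intervals of length at most $\delta$. On each interval, a solution depends continuously in $X^1$ on its value at the left endpoint, when that value is near the value of $u$. Its value at the right endpoint then depends continuously too. Composing these finitely many maps and using (A) shows that the solution map is continuous at $\phi$ with values in $X^1([0,T])$. Time reversal gives the same on $[-T,T]$. ∎
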